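# Congruences between abelian subvarieties of $J_0(N)$, and the special $L$-value

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be a prime that exactly divides $N$, and let $\gamma$ be the toric rank of $J_0(N)$ at $p$. Let $B$ be an abelian subvariety of $J_0(N)$ over $\mathbf Q$, of dimension $d$, with purely toric reduction at $p$. We prove a lower bound for the modular degree of $B$ that is uniform in $d$. For $d\ge N^{7/8+\epsilon}$ the bound is $((1-o(1))\gamma/d)^d$, and certain Atkin–Lehner eigenspaces show that this is asymptotically sharp. For $d\le N^{7/8}$ and $N$ large it is $N^{(1/8-\epsilon)d}$. For prime $N$ this makes quantitative Mazur's theorem that the spectrum of the Hecke algebra is connected. It also bounds from below the algebraic part of the special $L$-value of a variety isogenous to the winding quotient, in terms of the number of even newforms whose special $L$-value vanishes. All results are unconditional. They do not determine the size of any Shafarevich–Tate group.

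## 1. Introduction

Let $N$ be a positive integer, let $J=J_0(N)$, let $g=\dim J$, and let $\mathbf T$ be the Hecke algebra. Suppose that $A$ is a quotient of $J$ with $L(A,1)\neq0$. The Birch and Swinnerton-Dyer conjecture expresses the algebraic part of $L(A,1)$ through the order of the Shafarevich–Tate group of $A$.

For prime $N$, Agashe [2] used Gross's formula on the supersingular module to study the squareness of this algebraic part. Under a non-vanishing hypothesis, he showed that an odd non-Eisenstein prime of congruence with a form whose special $L$-value vanishes divides it at least twice. Much more is now known about the conjectural formula; see [9], and [18] for elliptic curves. These results do not say how large the congruences are. That is the question we take up, and we use none of them.

Let $B$ be an abelian subvariety of $J$, and let $B'$ be its complement for the canonical polarization. The induced polarization $B\to B^\vee$ has kernel $B\cap B'$. We call
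$$m(B)=|B\cap B'|^{1/2}$$
the *modular degree* of $B$. It measures the congruences between the forms belonging to $B$ and the remaining forms; see [3].

When $B$ is an elliptic curve, $m(B)\gg N$ by Abramovich's bound on gonality [1], and Watkins [21] obtained the exponent $7/6-\epsilon$. When $N$ is prime and $B\neq0,J$, one has $m(B)>1$, which is how Mazur proves that $\operatorname{Spec}\mathbf T$ is connected [17, II.10.6]. We know of no earlier lower bound that grows exponentially with $\dim B$. Large dimension is the important case, since at prime level almost all newforms are expected to lie in two Galois orbits.

Section 2 states the main theorem, shows that it is sharp, and gives two consequences. Section 3 applies it to the special $L$-value. Section 4 states an equidistribution theorem for eigenvectors in the supersingular module. The two main proofs are in Section 5, and Section 6 proves a lemma on lattices.

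The idea is as follows. The variety $B$ determines a sublattice of the supersingular module. The Hecke operators force the real span of this sublattice to be spread evenly over the supersingular points. An integral lattice that is spread evenly has a large discriminant.

We fall short of what one would most like to know, namely the size of the Shafarevich–Tate group of the winding quotient. Remark 3.2 says what is missing.

We write $\tau(k)$ and $\sigma(k)$ for the number and the sum of the divisors of $k$. The discriminant of a Euclidean lattice is its Gram determinant. If $\Lambda_1,\Lambda_2$ are lattices in the same rational vector space, then $[\Lambda_1:\Lambda_2]$ is the ratio of the covolume of $\Lambda_2$ to that of $\Lambda_1$. We fix $\epsilon>0$ and put
$$\eta=C\,N^{-1/8+\epsilon},$$
where $C$ is a sufficiently large constant depending only on $\epsilon$.

## 2. Modular degrees

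In this section $p$ is a prime that exactly divides $N$. Let $\gamma$ be the toric rank of $J$ at $p$, which is the dimension of the $p$-new part of $J$. Let $n$ be the order of the geometric component group at $p$. We shall see in Section 4 that
$$\gamma+1\ge N/24,\qquad \log n\ll\tau(N)+\log N. \tag{1}$$
If $N$ is prime, then $\gamma=g$ and $n$ is the numerator of $(N-1)/12$.

**Theorem 2.1.** *Let $B$ be an abelian subvariety of $J$ over $\mathbf Q$, of dimension $d\ge1$, with purely toric reduction at $p$. Let $\ell_0$ be a prime not dividing $N$. Then*
$$m(B)\ \ge\ \frac{1}{\min\{n,\ (\sqrt{\ell_0}+1)^{2d}\}}\cdot\Big(\frac d\gamma+\eta\Big)^{-d}.$$

The proof is in Section 5. When $N$ is squarefree, every $\mathbf Q$-simple abelian subvariety of $J$ satisfies the hypothesis for some $p$. When $N$ is prime, every nonzero abelian subvariety over $\mathbf Q$ does. By (1), the theorem gives
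$$m(B)\ge\big((1-o(1))\,\gamma/d\big)^d\qquad\text{for } d\ge N^{7/8+2\epsilon}. \tag{2}$$

The constant $1$ in (2) cannot be improved. Take $N=p$, $2p$ or $6p$ with $p\to\infty$, so that $\gamma=g$. The Atkin–Lehner group has order $2^r$, with $r=1,2,3$ respectively. Let $B$ be the image of the sum of its elements. Each nontrivial Atkin–Lehner involution has $O(N^{1/2+\epsilon})$ fixed points, so $d\sim g/2^r$ by the Riemann–Hurwitz formula. Also $B\cap B'\subseteq B[2^r]$. Hence
$$m(B)\le 2^{rd}=\big((1+o(1))\gamma/d\big)^d.$$

**Corollary 2.2.** *Let $\delta>0$, and let $N$ be sufficiently large in terms of $\delta$ and exactly divisible by some prime. Let $f$ be a newform of level $N$ whose optimal quotient $A_f$ has dimension $d\le N^{7/8}$. Then*
$$m(A_f^\vee)\ge N^{(1/8-\delta)d}.$$

*Proof.* The subvariety $A_f^\vee$ has purely toric reduction at $p$. We may choose $\ell_0\ll\log N$, and $d/\gamma\ll N^{-1/8}$ by (1). Apply Theorem 2.1 with $\epsilon=\delta/2$. ∎

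For $d=1$ this is weaker than the bounds quoted in the introduction. The next statement bounds the degree of a splitting of $J$ from below in terms of the entropy of the dimensions of the factors.

**Corollary 2.3.** *Let $N$ be prime.*

*(i) Let $B_1,\dots,B_k$ be nonzero abelian subvarieties over $\mathbf Q$, of dimensions $d_i$, such that the sum map $s:\prod B_i\to J$ is an isogeny. Then*
$$\deg s\ \ge\ n^{-k}\prod_{i=1}^k\Big(\frac{d_i}{g}+\eta\Big)^{-d_i}.$$

*(ii) Fix $K>1$. If the sum map from the product of the simple abelian subvarieties of $J$ has degree at most $K^g$, then one of them has dimension at least $(1/K-o(1))g$.*

*Proof.* The simple factors of $J$ are pairwise non-isogenous. So the canonical polarization pulls back under $s$ to the product of the induced polarizations. Taking degrees gives $\deg s=\prod m(B_i)$, and (i) follows from Theorem 2.1.

For (ii), let $D$ be the largest dimension of a simple subvariety. Group the simple subvarieties into $k=O(N^{1/8})$ blocks, each of dimension at most $D'=\max\{D,2N^{7/8}\}$. The given isogeny factors through the sum map of the blocks. By (i), $K^g\ge n^{-k}(D'/g+\eta)^{-g}$, and the claim follows. ∎

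## 3. Special $L$-values over $\mathbf Q$

In this section $N$ is prime and $g\ge1$. Let $w$ be the Atkin–Lehner involution and let $J^-=(1-w)J$. The newforms belonging to $J^-$ are those with root number $+1$.

Let $F$ be the set of those with $L(f,1)\ne0$, and let $Y$ be the set of those with $L(f,1)=0$. Both sets are Galois stable. Let $B_Y\subseteq J^-$ be the subvariety belonging to $Y$, and put $A=J^-/B_Y$. The natural isogeny from $A$ to the winding quotient has degree a power of $2$.

Let $S_F$ be the lattice of forms with integer coefficients in the span of $F$. As in [2], let $\Omega_A^+$ be the absolute value of the determinant of the integration pairing $H_1(A,\mathbf Z)^+\times S_F\to\mathbf C$. On homology, the superscripts $\pm$ refer to complex conjugation $c$.

**Theorem 3.1.** *Suppose that $v=|Y|\ge1$. Then*
$$\frac{|L(A,1)|}{\Omega^+_A}\ \ge\ \frac{m(B_Y)}{4^v\,n}\ \ge\ \frac1{n^2}\Big(\frac{4v}{g}+4\eta\Big)^{-v}.$$

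Thus, for $v\le N^{7/8}$, each vanishing special $L$-value contributes a factor $N^{1/8-o(1)}$ to this lower bound. The first inequality is a variant of the visible factor of Agashe [5].

*Proof.* The second inequality is Theorem 2.1, so we prove the first. Let $H=H_1(X_0(N),\mathbf Z)$. For $Z=F$ or $Y$, let $V_Z$ be the corresponding summand of $H\otimes\mathbf Q$, with projection $\pi_Z$. Put
$$H_Z=H\cap V_Z,\qquad H^Z=\pi_Z(H),\qquad G=\{h\in H: ch=h,\ wh=-h\}.$$

The winding element $e$ lies in $V_F^+$ and has a nonzero component at each $f\in F$. Choose a basis $t_j$ of the image of $\mathbf T$ in $\operatorname{End}(S_F)$. Let $g_k$ be the dual basis of $S_F$ under the perfect pairing $(t,h)\mapsto a_1(th)$. Expanding the $g_k$ in newforms shows that the matrix of integrals $\langle t_je,g_k\rangle$ is conjugate to the diagonal matrix with entries $\pm L(f,1)$, $f\in F$. This is the computation in [4] and [2, §2]. Therefore
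$$|L(A,1)|/\Omega_A^+=[H_1(A,\mathbf Z)^+:\mathbf Te].$$

The image of $\mathbf Te$ in $(H\otimes\mathbf Q)/H$ is the cuspidal group, which has order $n$. Moreover $\mathbf Te\cap H\subseteq H_F^+$ and $\pi_F(G)\subseteq H_1(A,\mathbf Z)^+$. Hence
$$n\,|L(A,1)|/\Omega_A^+\ \ge\ [\pi_F(G):H_F^+]=[\pi_Y(G):H_Y^+]. \tag{3}$$
The equality holds because both sides equal $[G:H_F^+\oplus H_Y^+]$.

If $h=\pi_Y(k)$ with $k\in H$, and $ch=h$, then $(1+c)(1-w)k$ lies in $G$ and projects to $4h$. So the right side of (3) is at least $4^{-v}i$, where $i=[(H^Y)^+:H_Y^+]$.

It remains to show that $i=m(B_Y)$. The intersection pairing on $H$ is unimodular, so $H_Y$ and $H^Y$ are dual lattices. Since $c$ reverses the pairing, $V_Y^+$ and $V_Y^-$ are isotropic and dual to each other. Let $\mathrm{pr}$ be the projection to $V_Y^-$. The dual of $H_Y^+$ is $\mathrm{pr}(H^Y)$, and the dual of $(H^Y)^+$ is $\mathrm{pr}(H_Y)$. Thus
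$$m(B_Y)^2=[H^Y:H_Y]=i\cdot[\mathrm{pr}(H^Y):\mathrm{pr}(H_Y)]=i^2.\qquad∎$$

**Remark 3.2.** The period $\Omega_A^+$ differs from the period in the Birch and Swinnerton-Dyer formula by a power of $2$, which we do not control. So Theorem 3.1 gives no lower bound for the analytic order of the Shafarevich–Tate group.

It also gives no new upper bound for $v$. One expects the logarithm of the algebraic part to have order $g\log N$. To bound $v/g$ in this way, one would need $\log m(B_Y)\gg v\log N$ when $v$ is comparable to $g$. The examples in Section 2 show that such a bound cannot hold for all abelian subvarieties.

## 4. The supersingular module

We return to $N=pM$ with $p\nmid M$, and assume that $\gamma\ge1$, so that $N\ge11$. We recall some standard facts; see [13], [19, §3], [10] and [20].

Let $\Sigma$ be the set of isomorphism classes of pairs $x=(E,C_M)$, where $E$ is a supersingular elliptic curve over $\overline{\mathbf F}_p$ and $C_M$ is a cyclic subgroup of order $M$. The ring $\operatorname{End}(x)$ is an Eichler order of reduced discriminant $N$ in a definite quaternion algebra. So the form $\operatorname{tr}(\alpha\bar\beta)$ has Gram determinant $N^2$ on it. Put $u_x=|\operatorname{Aut}x|/2$. Eichler's mass formula gives
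$$\mu:=\sum_{x\in\Sigma}\frac1{u_x}=\frac{p-1}{12}\,[\mathrm{SL}_2(\mathbf Z):\Gamma_0(M)]\ \ge\ \frac N{24}.$$

Let $\mathcal P$ be the free abelian group on $\Sigma$, with the pairing $\langle x,y\rangle=u_x\delta_{xy}$. Let $\mathcal P^0$ be its subgroup of degree zero. Then $\mathcal P^0$ is the character group of the torus of $J$ at $p$, compatibly with the Hecke operators prime to $N$. The pairing on it is Grothendieck's monodromy pairing. In particular,
$$|\Sigma|=\gamma+1,\qquad n=\operatorname{disc}\mathcal P^0=\mu\prod_x u_x .$$

The vectors $\varepsilon_x=x/\sqrt{u_x}$ are an orthonormal basis of $\mathcal P\otimes\mathbf R$. For $k$ prime to $N$, the operator $T_k$ sends $x$ to the sum of its quotients by the $\sigma(k)$ subgroups of order $k$. It is self-adjoint, with matrix
$$t_k(x,y):=\langle T_k\varepsilon_x,\varepsilon_y\rangle=\frac{r_k(x,y)}{2\sqrt{u_xu_y}},$$
where $r_k(x,y)$ is the number of isogenies $x\to y$ of degree $k$. We have
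$$T_kT_{k'}=\sum_{j\mid(k,k')}j\,T_{kk'/j^2}.$$

On $\mathcal P^0\otimes\mathbf R$ the eigenvalues of $T_k$ have absolute value at most $\tau(k)\sqrt k$. The orthogonal complement is spanned by the unit vector $e_0=\mu^{-1/2}\sum_x u_x^{-1/2}\varepsilon_x$, whose eigenvalue is $\sigma(k)$.

The next lemma rests on the familiar fact that endomorphisms of small degree commute; compare [12] and [15].

**Lemma 4.1.** *If $k<\sqrt N/2$, then $r_k(x,x)\le6\tau(k)$ for all $x$.*

*Proof.* Suppose that $\alpha,\beta\in\operatorname{End}(x)$ have degree $k$ and do not commute. Then $1,\alpha,\beta,\alpha\beta$ are linearly independent, so their Gram determinant is at least $N^2$. By Hadamard's inequality it is at most $16k^4<N^2$, a contradiction. So the endomorphisms of degree $k$ lie in one imaginary quadratic field. Its ring of integers has at most $6\tau(k)$ elements of norm $k$. ∎

Taking $k=1$ gives $u_x\le3$. Call $x$ *special* if $u_x>1$. There are $O(1)$ pairs $(E,\alpha)$ with $\alpha\neq\pm1$ an automorphism of $E$. For each of them, the $\alpha$-stable subgroups of order $M$ correspond to ideals of norm $M$ in the principal ideal domain $\mathbf Z[\alpha]$. So there are $O(\tau(N))$ special points. This proves (1).

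**Theorem 4.2.** *Let $V\subseteq\mathcal P^0\otimes\mathbf R$ be a subspace of dimension $d$ that is stable under $T_\ell$ for all primes $\ell\nmid N$. Let $\pi$ be the orthogonal projection onto $V$, and put $\rho_x=\langle\pi\varepsilon_x,\varepsilon_x\rangle$. Then*
$$\sum_{x\in\Sigma}\Big(\rho_x-\frac d{\gamma+1}\Big)^2\le\eta\,d .$$

This is a quantum ergodicity statement of the kind proved for large regular graphs by Anantharaman and Le Masson [6]. We follow the Hilbert–Schmidt approach of Brooks, Le Masson and Lindenstrauss [8]. To save a power of $N$, we use many primes at once, through the amplifier of Iwaniec and Sarnak [14]. Amplification on definite quaternion algebras also appears in the work of Blomer and Michel [7].

## 5. Proofs of Theorems 2.1 and 4.2

In proving Theorem 4.2 we may assume that $N$ is large. Indeed, its left side is at most $\sum\rho_x^2\le d$, and we are free to increase $C$.

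Put $z=N^{1/8}/3$. Let $\mathcal L$ be the set of primes in $[z,2z]$ that do not divide $N$, and let $R=|\mathcal L|$. Then $z/\log z\ll R\ll z$. Let $s\ll\tau(N)$ be one more than the number of special points. Since $16z^4<\sqrt N/2$, Lemma 4.1 gives
$$t_k(x,x)\le27\qquad\text{for } k\mid\ell^2\ell'^2,\quad \ell,\ell'\in\mathcal L. \tag{4}$$

Fix real numbers $(a_x)_{x\in\Sigma}$ with $\sum a_x=0$. Write $a=\sum a_x\varepsilon_x$, so that $\|a\|^2=\sum a_x^2$.

**Lemma 5.1.** *Let $k=\ell\ell'$ with $\ell\ne\ell'$ in $\mathcal L$. Then*
$$\Big|\sum_{x,y}a_xa_y\,t_k(x,y)^2\Big|\ll sz\,\|a\|^2 .$$

*Proof.* Write $t=t_k$. We first bound the same sum with $t$ in place of $t^2$. Since $\sum a_x=0$,
$$\langle a,e_0\rangle=\mu^{-1/2}\sum_x a_x(u_x^{-1/2}-1),$$
and only special points contribute. So $\langle a,e_0\rangle^2\le s\|a\|^2/\mu$. The eigenvalue bounds now give
$$\Big|\sum_{x,y}a_xa_y\,t(x,y)\Big|\le\Big(4\sqrt k+\frac{s\,\sigma(k)}\mu\Big)\|a\|^2\ll sz\,\|a\|^2 .$$
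It remains to show that the symmetric matrix $\mathcal E(x,y)=t(x,y)^2-t(x,y)$ has operator norm $O(sz)$.

If $\varphi:x\to y$ has degree $k$, then $\psi\mapsto\hat\varphi\psi$ injects the isogenies $x\to y$ of degree $k$ into the endomorphisms of $x$ of degree $k^2$. By Lemma 4.1, $0\le t(x,y)\le27$. Next,
$$T_k^2=T_{k^2}+\ell\,T_{\ell'^2}+\ell'\,T_{\ell^2}+k,$$
so (4) gives, for every $x$,
$$\sum_yt(x,y)^2=k+O(z). \tag{5}$$
If $x$ is not special, counting subgroups of order $k$ gives
$$\sum_yu_y^{-1/2}\,t(x,y)=\sigma(k)=k+O(z). \tag{6}$$

Consider the block of $\mathcal E$ in which neither $x$ nor $y$ is special. There $t(x,y)$ is an integer, so $\mathcal E(x,y)\ge0$. The special $y$ contribute $O(s)$ to (5) and (6). Subtracting shows that the row sums of the block are $O(z+s)$. The block is symmetric with nonnegative entries, so its norm is $O(z+s)$.

The other entries lie in fewer than $s$ rows and $s$ columns, and satisfy $|\mathcal E(x,y)|\le27\,t(x,y)$. By (5), they form a matrix of Hilbert–Schmidt norm $O(z\sqrt s)$. ∎

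Let $D$ be the operator with $D\varepsilon_x=a_x\varepsilon_x$.

**Proposition 5.2.** *If $e_1,\dots,e_d$ are orthonormal common eigenvectors of the $T_\ell$ with $\ell\in\mathcal L$, then*
$$\sum_{i=1}^d\langle De_i,e_i\rangle^2\le\eta\,\|a\|^2 .$$

*Proof.* Put
$$\Psi_1=\sum_{\ell\in\mathcal L}\frac{T_\ell DT_\ell}{\ell},\qquad \Psi_2=\sum_{\ell\in\mathcal L}\frac{T_{\ell^2}D}{\ell}.$$
Since $T_\ell^2-T_{\ell^2}=\ell$, we have $\langle(\Psi_1-\Psi_2)e_i,e_i\rangle=R\langle De_i,e_i\rangle$. Therefore
$$R^2\sum_i\langle De_i,e_i\rangle^2\le2\|\Psi_1\|_{\rm HS}^2+2\|\Psi_2\|_{\rm HS}^2. \tag{7}$$

From $T_{\ell^2}^2=T_{\ell^4}+\ell T_{\ell^2}+\ell^2$ and (4) we get $\|T_{\ell^2}\varepsilon_x\|\ll\ell$. For $\ell\neq\ell'$, (4) gives $0\le\langle T_{\ell^2}\varepsilon_x,T_{\ell'^2}\varepsilon_x\rangle\le27$. Hence
$$\|\Psi_2\|_{\rm HS}^2=\sum_xa_x^2\,\Big\|\sum_\ell\frac{T_{\ell^2}\varepsilon_x}\ell\Big\|^2\ll\Big(R+\frac{R^2}{z^2}\Big)\|a\|^2\ll R\,\|a\|^2 .$$

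Let $S=T_\ell T_{\ell'}$, with matrix entries $S(x,y)$. Then
$$\|\Psi_1\|_{\rm HS}^2=\sum_{\ell,\ell'}\frac{\operatorname{Tr}(DSDS)}{\ell\ell'},\qquad \operatorname{Tr}(DSDS)=\sum_{x,y}a_xa_yS(x,y)^2 .$$

If $\ell=\ell'$, then $S=T_{\ell^2}+\ell$. Using $|a_xa_y|\le(a_x^2+a_y^2)/2$, the trace is at most $\sum_xa_x^2\|S\varepsilon_x\|^2\ll\ell^2\|a\|^2$. If $\ell\ne\ell'$, Lemma 5.1 applies. So
$$\|\Psi_1\|_{\rm HS}^2\ll\Big(R+\frac{sR^2}{z}\Big)\|a\|^2\ll sR\,\|a\|^2 .$$

By (7), the sum in the proposition is $O(s\|a\|^2/R)$. Finally, $s/R\ll\tau(N)N^{-1/8}\log N$. ∎

*Proof of Theorem 4.2.* The $T_\ell$ commute and are self-adjoint, so $V$ has an orthonormal basis $e_1,\dots,e_d$ of common eigenvectors. Then $\rho_x=\sum_i\langle e_i,\varepsilon_x\rangle^2$ and $\sum_x\rho_x=d$.

Take $a_x=\rho_x-d/(\gamma+1)$. These numbers sum to zero. By the Cauchy–Schwarz inequality and Proposition 5.2,
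$$\|a\|^2=\sum_xa_x\rho_x=\sum_i\langle De_i,e_i\rangle\le\sqrt{\eta d}\;\|a\| .$$
Thus $\|a\|^2\le\eta d$. ∎

We now pass to abelian varieties. Let $B$ be as in Theorem 2.1, and write $\mathcal X(\cdot)$ for the character group of the torus at $p$. The polarization $\lambda:B\to B^\vee$ is the composite of the inclusion $\iota:B\to J$ and the quotient map $\kappa:J\to J/B'=B^\vee$. So $\lambda^*$ is the composite
$$\mathcal X(B^\vee)\xrightarrow{\ \kappa^*\ }\mathcal P^0\xrightarrow{\ \iota^*\ }\mathcal X(B).$$

Let $V$ be the real span of the image of $\kappa^*$. It has dimension $d$. Let $\pi$ be the orthogonal projection onto $V$, and let $\Lambda=\mathcal P^0\cap V$.

For $\ell\nmid N$, the operator $T_\ell$ is central in $\operatorname{End}_{\mathbf Q}(J)\otimes\mathbf Q$. It therefore preserves $B'$, and hence $V$.

The following relation between modular degrees and character groups is of a standard type; compare [10].

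**Proposition 5.3.** *We have*
$$m(B)\ \ge\ [\pi(\mathcal P^0):\Lambda]\ \ge\ \frac{\operatorname{disc}\Lambda}{\min\{n,\ (\sqrt{\ell_0}+1)^{2d}\}}.$$

*Proof.* Over a finite unramified extension of $\mathbf Q_p$, the variety $B$ is the rigid quotient of a torus with character group $\mathcal X(B)$ by a lattice isomorphic to $\mathcal X(B^\vee)$. The same holds for $B^\vee$ with the roles reversed. Apply the snake lemma to $\lambda$. Since $\lambda$ is symmetric, this gives $\deg\lambda=|\operatorname{coker}\lambda^*|^2$. So $m(B)=|\operatorname{coker}\lambda^*|$.

The monodromy pairing is functorial. Thus $\langle\kappa^*y,y'\rangle$ equals the value at $(y,\iota^*y')$ of the nondegenerate pairing $\mathcal X(B^\vee)\times\mathcal X(B)\to\mathbf Z$. It follows that $\ker\iota^*=\mathcal P^0\cap V^\perp$, so $\iota^*$ identifies $\pi(\mathcal P^0)$ with a subgroup of $\mathcal X(B)$. The image of $\kappa^*$ lies in $\Lambda$, which gives the first inequality.

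Write $\#$ for dual lattices. Since $\Lambda$ is primitive in $\mathcal P^0$, we have $\Lambda^\#=\pi((\mathcal P^0)^\#)$. Put $\Phi=\Lambda^\#/\pi(\mathcal P^0)$. Then
$$\operatorname{disc}\Lambda=|\Phi|\cdot[\pi(\mathcal P^0):\Lambda].$$
The group $\Phi$ is a quotient of $(\mathcal P^0)^\#/\mathcal P^0$, so $|\Phi|\le n$.

We claim that $U=T_{\ell_0}-\ell_0-1$ kills $(\mathcal P^0)^\#/\mathcal P^0$. This is the Eisenstein property of the component group ([19], [11]), and we recall the argument. The lattice $(\mathcal P^0)^\#$ is generated by the projections of the vectors $x/u_x$, and $Ue_0=0$. So it suffices to show that $Ux\in u_x\mathcal P^0$ for special $x$.

Now $Ux=\sum_Q(x/Q-x)$, where $Q$ runs over the subgroups of order $\ell_0$. The group $\operatorname{Aut}(x)/\pm1$ has prime order $u_x$ and permutes the $Q$. A free orbit contributes an element of $u_x\mathcal P^0$. A fixed $Q$ is the kernel of an element of the principal ideal domain generated by $\operatorname{Aut}(x)$, so $x/Q\cong x$. This proves the claim.

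Hence $\Phi$ is a quotient of $\Lambda^\#/U\Lambda^\#$. The eigenvalues of $U$ on $V$ are nonzero and have absolute value at most $(\sqrt{\ell_0}+1)^2$. So $|\Phi|\le(\sqrt{\ell_0}+1)^{2d}$. ∎

*Proof of Theorem 2.1.* By Theorem 4.2,
$$\sum_x\rho_x^2=\frac{d^2}{\gamma+1}+\sum_x\Big(\rho_x-\frac d{\gamma+1}\Big)^2\le d\Big(\frac d\gamma+\eta\Big).$$
Lemma 6.1 below then gives $\operatorname{disc}\Lambda\ge(d/\gamma+\eta)^{-d}$. The theorem follows from Proposition 5.3. ∎

## 6. Appendix: discriminants of evenly spread lattices

In this section $\Sigma$ is any finite set and the $u_x$ are any positive integers. We give $\mathbf Z^\Sigma$ the pairing $\langle x,y\rangle=u_x\delta_{xy}$, and put $\varepsilon_x=x/\sqrt{u_x}$. The probability measure in the proof is the determinantal measure of a subspace, for which see Lyons [16].

**Lemma 6.1.** *Let $\Lambda\subseteq\mathbf Z^\Sigma$ have rank $d\ge1$. Let $\pi$ be the orthogonal projection onto its real span, and put $\rho_x=\langle\pi\varepsilon_x,\varepsilon_x\rangle$. Then*
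$$\operatorname{disc}\Lambda\ \ge\ \Big(\frac1d\sum_x\rho_x^2\Big)^{-d}.$$

*Proof.* Let $v_1,\dots,v_d$ be a basis of $\Lambda$, and let $\mathsf A$ be the matrix $(\langle v_i,\varepsilon_x\rangle)$. Put $\Delta=\operatorname{disc}\Lambda=\det(\mathsf A\mathsf A^t)$. The matrix of $\pi$ is $\mathsf A^t(\mathsf A\mathsf A^t)^{-1}\mathsf A$.

For a subset $I\subseteq\Sigma$ of size $d$, let $\mathsf A_I$ be the corresponding square submatrix, and put
$$\nu(I)=\det(\mathsf A_I)^2/\Delta .$$
By the Cauchy–Binet formula, $\nu$ is a probability measure on such subsets. Deleting the column $\mathsf a_x$ of $\mathsf A$ replaces $\Delta$ by
$$\det(\mathsf A\mathsf A^t-\mathsf a_x\mathsf a_x^t)=\Delta(1-\rho_x).$$
So the probability that $x\in I$ is $\rho_x$.

The column $\mathsf a_x$ has entries in $\sqrt{u_x}\,\mathbf Z$, so $\det(\mathsf A_I)^2$ is an integer. Also $\nu(I)$ is the principal minor of $\pi$ indexed by $I$. Whenever $\nu(I)>0$, integrality and Hadamard's inequality give
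$$\frac1\Delta\le\nu(I)\le\prod_{x\in I}\rho_x .$$
Take logarithms and average over $I$ with respect to $\nu$. This gives
$$\log\Delta\ \ge\ -\sum_{\rho_x>0}\rho_x\log\rho_x\ \ge\ -d\log\Big(\frac1d\sum_x\rho_x^2\Big),$$
where the last step is Jensen's inequality for the weights $\rho_x/d$. ∎
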